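\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\F{{\mathcal F}}
\def\DD{{\mathcal D}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\KK{{\mathcal K}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE \bf A Brownian force restores uniqueness}
\vskip 2mm
\centerline{\LARGE \bf for the motion of a particle}
\vskip 2mm
\centerline{\LARGE \bf with completely inelastic impacts}
\vskip 15mm

\noindent{\bf Summary. }{\small The equations of motion of a particle with completely inelastic impacts can have several solutions for a ${\mathcal C}^\infty$ force, and the classical uniqueness theorems require analytic data. We show that adding an arbitrarily small Brownian motion to any Lipschitz force makes these equations well-posed. On the half-line, almost every realization of the force yields exactly one solution, simultaneously for all initial times and states. In a ${\mathcal C}^3$ domain of any dimension, there is a strong solution and pathwise uniqueness holds. On the half-line, the critical H\"older exponent in time for the forces which can be regularized in this way is $1/2$.}
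\vskip 5mm
\noindent{\bf A.M.S. Classification.} {\tt Primary 60 H 10, 34 A 12. Secondary 70 F 35}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
A particle moves in $\R_+$ under a force $\Phi(t,x,v)$ which may depend on time, position and velocity, and it loses all its kinetic energy whenever it meets the wall at $0$. Its position $X$ and its c\`adl\`ag velocity $\dot X$ are thus subject to
\begin{equation}\label{e1}
X_t\geq 0\,,\qquad X_t=0\ \Rightarrow\ \dot X_t=0\,,
\end{equation}
and to
\begin{equation}\label{e2}
\d X_t=\dot X_t\,\d t\,,\qquad \d\dot X_t=\Phi(t,X_t,\dot X_t)\,\d t+\d A_t\,,\qquad \int X_t\,\d A_t=0\,.
\end{equation}
The reaction $A$ of the wall is right-continuous and non-decreasing. It jumps at impacts, and it grows continuously while the particle is pressed against the wall. A state $(x,v)$ is called {\it admissible} if $x>0$ or $x=v=0$. In the second case we say that the particle is {\it at rest}.

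Since Bressan \cite{Bressan} and Schatzman \cite{Sch1}, it has been known that this basic model of contact mechanics is not deterministic: a ${\mathcal C}^\infty$ function of time can produce two different motions from rest. Uniqueness does hold for analytic data \cite{Sch2,Ballard}, because analyticity prevents impacts from accumulating to the right of an instant.

Bertoin \cite{Be1,Be2}, answering a question of Maury, discovered that noise can partly replace analyticity. He proved that when the force is a white noise, there is a weak solution and its law is unique. This does not say that the force determines the motion. In Section 4 of \cite{Be2}, he asked whether it does, and he also suggested that multiple solutions might exist for quite general strongly oscillating forces.

We shall show that a random force does determine the motion when the noise is a Brownian motion rather than its derivative, in spite of the oscillations of Brownian paths. The noise may be arbitrarily weak, and it may be superposed on any Lipschitz force. Throughout, $B$ denotes a standard Brownian motion and $\varepsilon>0$ is fixed.

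\begin{theorem}\label{T1}
Let $b:\R_+\times\R^2\to\R$ be Lipschitz, and set
$$\Phi(t,x,v)=b(t,x,v)+\varepsilon B_t\,.$$
On a single event of probability one, the following holds for every initial time $s\geq 0$ and every admissible state $(x,v)$.

\noindent{\rm (i)} Equations \eqref{e1} and \eqref{e2} have exactly one solution $X$ on $[s,\infty[$ started from $(x,v)$.

\noindent{\rm (ii)} Let $F_n$ be continuous functions converging locally uniformly to $\varepsilon B$, and $(x_n,v_n)$ admissible states converging to $(x,v)$. Then any solutions for the forces $b+F_n$ started from $(x_n,v_n)$ at time $s$ converge locally uniformly to $X$.
\end{theorem}

The solutions in Theorem \ref{T1} are not assumed to be adapted. This is uniqueness for the deterministic problem with a typical force, in the spirit of Davie's path-by-path uniqueness \cite{Davie}. It follows from (ii) that the solution is in fact adapted to the filtration of $B$, and from (i) that the solutions form a flow.

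Our second result concerns an open set $D\subset\R^d$ with ${\mathcal C}^3$ boundary and inward unit normal $\nu$. An impact destroys the normal component of the velocity and preserves the tangential one, so the equations for the position $q_t\in\overline D$ read
\begin{equation}\label{e3}
\left\{\begin{array}{l}
\d q_t=\dot q_t\,\d t\,,\qquad \d\dot q_t=\big(b(t,q_t,\dot q_t)+\varepsilon B_t\big)\d t+\nu(q_t)\,\d A_t\,,\\[1mm]
\int{\bf 1}_{\{q_t\in D\}}\d A_t=0\,,\qquad q_t\in\partial D\ \Rightarrow\ \nu(q_t)\cdot\dot q_t=0\,.
\end{array}\right.
\end{equation}
Here $B$ is $d$-dimensional and $A$ is again non-decreasing. A state is admissible if it satisfies the last condition in \eqref{e3}.

\begin{theorem}\label{T2}
Let $b:\R_+\times\R^{2d}\to\R^d$ be Lipschitz, and fix an admissible initial state.

\noindent{\rm (i)} On a filtered probability space on which $B$ is an $(\F_t)$-Brownian motion, any two adapted solutions to \eqref{e3} coincide a.s.

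\noindent{\rm (ii)} There exists a solution on $[0,\infty[$ which is adapted to the completed filtration of $B$.
\end{theorem}

By Girsanov's theorem, both statements remain true when $B$ is replaced by an Ornstein-Uhlenbeck process, the usual model for a random force with a positive correlation time. Our last result tells how rough in time the deterministic part of the force may be.

\begin{theorem}\label{T3}
{\rm (i)} If $\psi:\R_+\to\R$ is H\"older continuous of order $\alpha>1/2$, then Theorem \ref{T1} holds with $b(t,x,v)+\psi(t)$ in place of $b$.

\noindent{\rm (ii)} For every $0<\alpha<1/2$, there is an $\alpha$-H\"older function $\psi$ such that, a.s., the force $\psi(t)+\varepsilon B_t$ produces at least two solutions started from rest at time $0$.
\end{theorem}

The proofs rest on the {\it impact map}. Take $b=0$ and $\varepsilon=1$. If the particle leaves the wall at time $u$ and comes back at time $g(u)$ with speed $c(u)$, then
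$$g'(u)=-\frac{(g(u)-u)B_u}{c(u)}\,.$$
This derivative is unbounded, because of grazing impacts. On the other hand, a landing under a negative force erases a small delay, since the particle then remains at rest for a while. The Gaussian computation of Section 3 shows that on $\{B_u>0\}$,
$$\E\left(|g'(u)|\,{\bf 1}_{\{B_{g(u)}>0\}}\mid\F_u\right)\leq\frac2\pi\arctan\sqrt5=0.73\ldots$$
So the impact map contracts in the mean, and the instants which can be reached through an infinite chain of bounces form a Lebesgue null set. Now two distinct solutions would be joined by a continuum of solutions, and we shall see that a null set of take-off times is too small to carry such a continuum.

Section 2 turns this last idea into a deterministic inequality between solutions for two different forces. Section 3 establishes the contraction and Theorem \ref{T1}. In Section 4 we apply the inequality to the normal coordinate in \eqref{e3} and obtain Theorem \ref{T2}. The last section contains comments on earlier work, the proof of Theorem \ref{T3} and some questions.

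\medskip
\noindent{\bf Nota Bene.} By a change of the unit of length, we take $\varepsilon=1$. Filtrations satisfy the usual conditions, $|E|$ is the Lebesgue measure of $E$, and $0\cdot\infty=0$. The letter $C$ stands for finite constants which, unless otherwise specified, depend only on the number $L$ introduced below.

\section{A deterministic inequality}
In this section we fix $L\geq1$ and $0<\zeta\leq T$ such that
$$\kappa:=\e^{2LT}<2\,;$$
in particular $T<1$. A {\it force} is a continuous function $\Phi$ on $[0,\zeta]\times\R^2$ which is $L$-Lipschitz in $x$ and in $v$, and such that
$$f(t):=\Phi(t,0,0)$$
satisfies $|f|\leq L$. Solutions are considered up to time $\zeta$.

\subsection{Solutions and flights}
We say that $X$ is an {\it inelastic path driven by} a locally bounded measurable function $\Gamma$ if \eqref{e1} and \eqref{e2} hold with $\Gamma_t$ in place of $\Phi(t,X_t,\dot X_t)$. The positive and negative parts of its velocity then satisfy
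\begin{equation}\label{e4}
\dot X_t^{\pm}\leq \dot X_r^{\pm}+\int_r^t|\Gamma_u|\,\d u\,,\qquad r\leq t\,.
\end{equation}
Indeed, either $X$ has no zero in $]r,t]$ and $A_t=A_r$, or the velocity vanishes at the last such zero and $A$ is constant from then until $t$. By \eqref{e4} and Gronwall's lemma, if $X$ starts from rest and $|\Gamma|\leq L(1+|X|+|\dot X|)$, then $X$, $\dot X$, $\Gamma$, $A$ and the total variation of $\dot X$ are bounded by $C$.

\begin{lemma}\label{L1}
Let $X^n$ be inelastic paths on a bounded interval $[s,s'[$, driven by uniformly bounded functions $\Gamma^n$, whose initial states converge to an admissible state $(x,v)$. Along a subsequence, $X^n\to X$ uniformly, $\dot X^n\to\dot X$ outside a countable set and $\Gamma^n\to\Gamma$ weakly, where $X$ is an inelastic path driven by $\Gamma$ and started from $(x,v)$.
\end{lemma}

\proof By \eqref{e4}, the velocities, and hence the reactions $A^n$, are uniformly bounded. The theorems of Ascoli and Helly, together with weak compactness, provide the limits, and we take $A$ right-continuous. Inequality \eqref{e4} passes to the limit, with $|\Gamma|$ replaced by a bound for the $|\Gamma^n|$. On a compact interval where $X>0$, $A^n$ is constant for large $n$; so $\d A$ is carried by $\{X=0\}$.

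If $X_t=0$ with $t>s$, then $\dot X_{t-}\leq0\leq\dot X_t$ because $X\geq0$, and \eqref{e4} gives $\dot X_t^+\leq\dot X_{t-}^+=0$. Finally $\dot X_s=v$. For $x>0$ this is because $A$ vanishes near $s$, and for $x=v=0$ it follows from \eqref{e4}. \QED

By dominated convergence, if the $X^n$ are solutions on some subinterval for forces $\Phi_n$ which converge locally uniformly to $\Phi$, then $X$ is a solution for $\Phi$ there.

A {\it flight} is a real-valued solution of $\ddot Y_t=\Phi(t,Y_t,\dot Y_t)$; it ignores the wall. We write $(Y^u_t)_{t\geq u}$ for the flight started from $(0,0)$ at time $u$. During an excursion away from $0$ which begins at time $u$, a solution coincides with $Y^u$.

\begin{lemma}\label{L2}
{\rm (i)} If $f>0$ on $]a,a'[$, a solution has at most one zero in $[a,a']$. If $f\leq0$ on $]a,a'[$, a solution which vanishes at some time in $[a,a']$ stays at $0$ until $a'$.

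\noindent{\rm (ii)} There is a solution for every initial time and admissible state. It is unique if $f$ is a non-zero polynomial.
\end{lemma}

\proof (i) We can write $\ddot Y^u=f+a_1Y^u+a_2\dot Y^u$ with measurable coefficients bounded by $L$. Hence
$$Y^u_t=\int_u^tK(t,r)f(r)\,\d r\,,$$
where $K(\cdot,r)$ solves the homogeneous equation with value $0$ and derivative $1$ at time $r$. Gronwall's lemma gives $|\partial_tK-1|\leq\kappa-1<1$, so $K(t,r)>0$ for $t>r$.

If $f\leq0$ on $]a,a'[$, no excursion can therefore begin in $[a,a'[$. If $f>0$, no excursion can both begin and end in $[a,a']$. In that case the solution cannot vanish on an interval either, since $\d A=-f\,\d t$ on such an interval.

(ii) Let $f$ be a non-zero polynomial. Away from the wall, the Cauchy-Lipschitz theorem applies. From a contact time $u$ until the next zero of $f$, part (i) leaves only one possibility, which is indeed a solution: to stay at rest if $f<0$, and to follow $Y^u$ if $f>0$. This determines the motion in finitely many steps. In general, choose non-zero polynomials $f_n\to f$ uniformly with $|f_n|\leq L$, and apply Lemma \ref{L1} to the solutions for
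\begin{equation}\label{e5}
\Phi_n:=\Phi-f+f_n\,.
\end{equation}
\QED

\subsection{The impact map}
Introduce the landing time and the landing speed
$$g(u):=\zeta\wedge\inf\{t>u:Y^u_t<0\}\,,\qquad c(u):=-\dot Y^u_{g(u)}\,,$$
and the set $\DD:=\{u:g(u)<\zeta,\ c(u)>0\}$ of the times whose flight ends with a genuine impact. For $u\in\DD$ we have $g(u)>u$ and $f(u)\geq0$.

We shall compare the solutions for $\Phi$ with a fixed solution $\bar X$, started from rest at time $0$, for a second force $\bar\Phi$. Put $\bar f:=\bar\Phi(\cdot,0,0)$ and
$$h_t:=\bar\Phi(t,\bar X_t,\dot{\bar X}_t)-\Phi(t,\bar X_t,\dot{\bar X}_t)\,,\qquad \OO:=\{t<\zeta:\bar X_t>0\}\,.$$
For $u\in\OO$, let $\bar Y^u$ be the flight {\it for the force $\Phi$} started from $(\bar X_u,\dot{\bar X}_u)$ at time $u$. Define $\bar g$, $\bar c$ and $\bar\DD\subset\OO$ from $\bar Y^u$ as above.

\begin{lemma}\label{L3}
For every measurable set $E\subset[0,t]$ and every measurable $\phi$ with values in $[0,\infty]$,
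\begin{equation}\label{e6}
\big|\{\dot Y^u_t:u\in E\}\big|\leq\kappa\int_E|f(u)|\,\d u\,,
\end{equation}
\begin{equation}\label{e7}
\int_0^\zeta\Big(\sum_{u\in\DD:\,g(u)=r}\phi(u)\Big)\d r\leq\kappa\int_{\DD}\phi(u)\,\frac{g(u)-u}{c(u)}\,|f(u)|\,\d u\,,
\end{equation}
and $g(E\cap\DD)$ is measurable. The same holds for $\bar Y$, $\bar g$, $\bar c$, $\bar\DD$ and $E\subset\OO$, with $h$ in place of $f$.
\end{lemma}

\proof We treat both cases together and drop the bars. Let $(\xi,k)$ stand for $(0,f)$ on $[0,\zeta[$, or for $(\bar X,h)$ on a component of $\OO$. Then $k$ is continuous and $|\ddot\xi-\Phi(\cdot,\xi,\dot\xi)|=|k|$.

For $u<u'$ in this interval, consider the path which follows $\xi$ on $[u,u']$ and then $Y^{u'}$. Its difference $\Delta$ with $Y^u$ satisfies $\Delta_u=\dot\Delta_u=0$ and $|\ddot\Delta|\leq|k|{\bf 1}_{[u,u']}+L(|\Delta|+|\dot\Delta|)$. By Gronwall's lemma, for $t\geq u'$,
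$$|\dot Y^{u'}_t-\dot Y^u_t|\leq\kappa\int_u^{u'}|k|\,,\qquad |Y^{u'}_t-Y^u_t|\leq\kappa(t-u)\int_u^{u'}|k|\,.$$
The first bound yields \eqref{e6}.

If $u_0\in\DD$, then $(u,t)\mapsto\dot Y^u_t$ is continuous and negative near $(u_0,g(u_0))$. In a small rectangle around this point, the set $\{(u,t):Y^u_t=0\}$ is thus the graph of a function $t=\tau(u)$. By the second bound, $\tau$ is Lipschitz and
$$|\tau'(u)|\leq\kappa\,(\tau(u)-u)\,|k(u)|\big/|\dot Y^u_{\tau(u)}|\qquad\hbox{a.e.}$$
Countably many such rectangles cover the graph of $g$ over $\DD$, and $g$ is Borel because it is upper semi-continuous. So $\DD$ splits into countably many Borel sets, on each of which $g$ agrees with one of the functions $\tau$. Lipschitz functions preserve Lebesgue measurability, and \eqref{e7} follows from the area formula $\int\sum_{\tau(u)=r}\phi(u)\,\d r=\int\phi|\tau'|\,\d u$. \QED

We shall weigh sets of times with the measure
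$$\mu(\d u):=f^+(u)^{1/4}\,\d u\,.$$
The exponent $1/4$ is small enough for the contraction of Section 3, and its positivity is needed in Section 4. Define
$$U(u):=\frac{g(u)-u}{c(u)}\,f^+(g(u))^{1/4}\,,\qquad \bar U(u):=\frac{\bar g(u)-u}{\bar c(u)}\,f^+(\bar g(u))^{1/4}$$
on $\DD$ and $\bar\DD$ respectively, and let these functions vanish elsewhere. Then set
$$J:=\kappa\,(f^+)^{3/4}\,U\,,\qquad J_n:=\prod_{j=0}^{n-1}J\circ g^j\,,\qquad R:=\sum_{n\geq0}J_n\,,$$
where $g^j$ is the $j$-th iterate of $g$ and $g(\zeta)=\zeta$.

Write $G(E):=g(E\cap\DD)$. By \eqref{e7}, we have $\int_{G(E)}\phi\,\d\mu\leq\int_E(\phi\circ g)J\,\d\mu$ for Borel $\phi\geq0$, and by iteration
\begin{equation}\label{e8}
\mu(G^n(E))\leq\int_EJ_n\,\d\mu\,.
\end{equation}

\subsection{Comparison of two solutions}
\begin{proposition}\label{P1}
Assume that $\int_0^\zeta R\,\d\mu<\infty$, and set
$$H:=1+{\bf 1}_{\{f>0\}}f^{-3/4}R+\bar U\cdot(R\circ\bar g)\,.$$
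Every solution $X$ for the force $\Phi$ started from rest at time $0$ satisfies
\begin{equation}\label{e9}
\int_0^t|\dot X_r-\dot{\bar X}_r|\,\d r\leq C\int_0^t|h_u|\,H(u)\,\d u\,,\qquad t<\zeta\,.
\end{equation}
Moreover, the solution for $\Phi$ is unique for every initial time in $[0,\zeta[$ and every admissible state.
\end{proposition}

\proof Call {\it hybrid} an inelastic path which, for some $\lambda\in[0,\zeta]$, coincides with $\bar X$ up to time $\lambda$ and is a solution for $\Phi$ afterwards. Both $X$ and $\bar X$ are hybrid.

\medskip
\noindent{\it Step 1: $X$ and $\bar X$ belong to a set $\KK$ of hybrid paths which is compact and connected for the uniform norm.}

Take $\Phi_n$ as in \eqref{e5}. Consider the path which follows $\bar X$ up to time $\lambda$, and then the unique solution for $\Phi_n$. It depends continuously on $\lambda$. Indeed, if $\lambda_j\to\lambda$, Lemma \ref{L1} shows that every limit point is an inelastic path which agrees with $\bar X$ on $[0,\lambda]$ and is a solution for $\Phi_n$ afterwards. Its state at time $\lambda$ is that of $\bar X$, since $\dot Z_\lambda=\dot Z_{\lambda-}{\bf 1}_{\{Z_\lambda>0\}}$ for any inelastic path $Z$ and any $\lambda>0$. So the limit point is unique.

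Do the same with $X$ in place of $\bar X$. The two arcs meet at $\lambda=0$, so their union $\KK_n$ is compact and connected, and it contains $X$ and $\bar X$. All these paths are $C$-Lipschitz. Hence a subsequence of $\KK_n$ converges for the Hausdorff distance to a compact connected set $\KK$. By Lemma \ref{L1}, the elements of $\KK$ are hybrid; those which come from the second arc are solutions for $\Phi$.

\medskip
\noindent{\it Step 2: the flights of hybrid paths.} Set
$$E_0:=\{f=0\}\cup\{\bar X=0\}\cup\bar g(\bar\DD)\,,$$
$$\TT:=\Big(\bigcup_{n\geq0}G^n(E_0)\ \cup\ \bigcap_{n\geq0}G^n([0,\zeta[)\Big)\cap\{f\geq0\}\,.$$
Let $Z$ be hybrid with switching time $\lambda$, and let $r>\lambda$ be such that $Z>0$ just before $r$. We claim that for some $u<r$, $Z$ coincides on $[u,r]$ either with $\bar Y^u$, where $u\in\OO$, or with $Y^u$, where $u\in\TT$.

Let $u\in[\lambda,r[$ be the smallest time such that the reaction of $Z$ gives no mass to $]u,r[$. Then $Z$ is a flight on $[u,r]$. If $Z_u>0$, then $u=\lambda\in\OO$ and $Z=\bar Y^u$. Otherwise $Z=Y^u$, and $f(u)\geq0$ because $Z\geq0$. If moreover $u=\lambda$ or $f(u)=0$, then $u\in E_0$.

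In the remaining case, $u>\lambda$ and $f(u)>0$, so $u$ is an isolated zero of $Z$ by Lemma \ref{L2}(i). By minimality, $u$ is then an atom of the reaction, that is $\dot Z_{u-}<0$. We repeat the construction with $u$ in place of $r$. This gives $u_1<u$ such that either $u_1\in\bar\DD$ and $u=\bar g(u_1)\in E_0$, or $u_1\in\DD$ and $u=g(u_1)$. In the latter case we examine $u_1$ in the same way, and so on. If the procedure stops, then $u\in G^n(E_0)$ for some $n$. If it does not, then $u\in G^n([0,\zeta[)$ for all $n$. This proves the claim.

\medskip
\noindent{\it Step 3: the width of $\KK$.} Put
$$\Lambda_t:=\int_0^t|h_u|\,\d u+\int_{\TT\cap[0,t]}f(u)\,\d u\,,$$
and fix $r\in]0,\zeta[$ which is not a jump time of $\dot{\bar X}$. For $Z\in\KK$, the function $Z_t+Ct^2$ is convex. Since limits of subgradients are subgradients, the set
$$\{(Z,w):Z\in\KK,\ \dot Z_{r-}\leq w\leq\dot Z_r\}$$
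is compact. Its fibres over the connected set $\KK$ are non-empty intervals, so it is connected. Therefore $\bigcup_{Z\in\KK}[\dot Z_{r-},\dot Z_r]$ is an interval, and it contains $\dot X_r$ and $\dot{\bar X}_r$.

Let us describe the fibres, using Step 2. If $\lambda\geq r$, the fibre is the point $\dot{\bar X}_r$. If $\lambda<r$ and $Z_r>0$, it is a point $\dot Y^u_r$ with $u\in\TT$, or $\dot{\bar Y}{}^u_r$ with $u\in\OO$. If $\lambda<r$ and $Z_r=0$, it is $\{0\}$, or $[-c(u),0]$ with $u\in\TT\cap\DD$ and $g(u)=r$, or $[-\bar c(u),0]$ with $u\in\bar\DD$ and $\bar g(u)=r$. We deduce from \eqref{e6} that
$$|\dot X_r-\dot{\bar X}_r|\leq\kappa\Lambda_r+\sum_{u\in\TT\cap\DD:\,g(u)=r}c(u)+\sum_{u\in\bar\DD:\,\bar g(u)=r}\bar c(u)\,.$$
When we integrate with the help of \eqref{e7}, the speeds cancel, and we get
$$\int_0^t|\dot X_r-\dot{\bar X}_r|\,\d r\leq2\kappa t\Lambda_t\,.$$

\noindent{\it Step 4: the size of $\TT$.} Our assumption implies that $\int J_n\,\d\mu\to0$, so $\bigcap_nG^n([0,\zeta[)$ is $\mu$-null by \eqref{e8}. As $g(u)>u$ on $\DD$, \eqref{e8} also gives
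$$\int_{\TT\cap[0,t]}f(u)\,\d u\leq L^{3/4}\mu(\TT\cap[0,t])\leq L^{3/4}\int_{E_0\cap[0,t]}R\,\d\mu\,.$$
We consider the three parts of $E_0$ in turn. The set $\{f=0\}$ is $\mu$-null. By Lemma \ref{L2}(i), all but countably many zeros $u$ of $\bar X$ have $\bar f(u)\leq0$. At such a time $f^+(u)\leq|h_u|$, so these zeros contribute at most $\int_0^t{\bf 1}_{\{f>0\}}|h|f^{-3/4}R$ to the last integral. Finally, by \eqref{e7}, the set $\bar g(\bar\DD)$ contributes at most $\kappa\int_0^t|h|\,\bar U\,(R\circ\bar g)$. This proves \eqref{e9}.

Suppose now that two solutions for $\Phi$ have the same initial condition, and let $s<\zeta$ be the last time up to which they agree. They have the same state at time $s$, and by the Cauchy-Lipschitz theorem they are at rest. Take $s$ as the origin of time and apply \eqref{e9} with $\bar\Phi=\Phi$. As $h=0$, the solutions agree after $s$, which is a contradiction. \QED

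\section{Contraction in the mean}
We now check the assumption of Proposition \ref{P1} for random forces, beginning with the Gaussian case.

\subsection{The zeros of twice integrated Brownian motion}
Let $W$ be a standard Brownian motion, and for $x,v,\gamma\in\R$ set
$$\Gamma_t:=\gamma+W_t\,,\qquad Y_t:=x+vt+\int_0^t(t-r)\Gamma_r\,\d r\,.$$
We shall use Rice's formula with weights (see Theorem 6.4 in \cite{AW}): the zeros of $Y$ in $]0,\infty[$ are a.s. simple, and for Borel $\phi\geq0$,
$$\E\sum_{t>0:\,Y_t=0}\phi(t,\dot Y_t,\Gamma_t)=\int_0^\infty\E\big(|\dot Y_t|\,\phi(t,\dot Y_t,\Gamma_t)\mid Y_t=0\big)\,\pi_t\,\d t\,,$$
where $\pi_t$ is the density of $Y_t$ at $0$. For $1\leq p\leq4/3$, define
$$\Sigma_0:=\sum_{t>0:\,Y_t=0}\frac{t}{|\dot Y_t|}\,,\qquad\Sigma_p:=\sum_{t>0:\,Y_t=0}\left(\frac{t\,(\Gamma_t^+)^{1/4}}{|\dot Y_t|}\right)^p.$$

\begin{lemma}\label{L4}
{\rm (i)} If $x=v=0$ and $\gamma>0$, then $\E\Sigma_0=2/\gamma$ and $\E\Sigma_p=m_p\gamma^{-3p/4}$, where $p\mapsto m_p$ is finite and continuous, and
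$$m_1=2\sqrt2\,(8/3)^{1/8}\sin\Big(\frac14\arctan\sqrt5\Big)<1\,.$$
{\rm (ii)} For all $x$ and all $v,\gamma\neq0$, we have, with an absolute constant $C$,
$$\E(\Sigma_0+\Sigma_{4/3})\leq C\big(|\gamma|^{-1}+|\gamma|^{1/4}|v|^{-5/12}\big)\,.$$
\end{lemma}

\proof The variable $Y_t$ has mean $P(t):=x+vt+\gamma t^2/2$ and variance $t^5/20$. Its covariances with $\dot Y_t$ and $\Gamma_t$ are $t^4/8$ and $t^3/6$. Hence, given $Y_t=0$, $\dot Y_t$ has variance $t^3/48$, while $\Gamma_t$ has mean $\gamma-10P(t)/(3t^2)$ and variance $4t/9$. By the Cauchy-Schwarz inequality,
$$\E\big(|\Gamma_t|^{1/3}|\dot Y_t|^{-1/3}\mid Y_t=0\big)\leq Ct^{-1/2}\big(|\gamma|+\sqrt t+|P(t)|/t^2\big)^{1/3}.$$
Since $\pi_t=Ct^{-5/2}\exp(-10P(t)^2/t^5)$, Rice's formula gives
\begin{equation}\label{e10}
\E(\Sigma_0+\Sigma_{4/3})\leq C\int_0^\infty t^{-5/3}\big(|\gamma|+\sqrt t\big)^{1/3}\exp\big(-P(t)^2/t^5\big)\,\d t\,.
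\end{equation}

(i) By scaling we may take $\gamma=1$. The change of variable $z=\sqrt{5/t}$ transforms $t\pi_t\,\d t$ into $4(2\pi)^{-1/2}\e^{-z^2/2}\d z$ on $]0,\infty[$. This is twice the law of $|N|$, where $N$ is standard normal, so $\E\Sigma_0=2$.

Given $Y_t=0$, $\Gamma_t$ is distributed as $\frac23(\sqrt5N'/z-1)$ with $N'$ standard normal. For independent $N$ and $N'$, the ratio $\xi=N'/|N|$ is a standard Cauchy variable, and
$$m_1=2\,\E\Big[\Big(\big(\tfrac23(\sqrt5\,\xi-1)\big)^+\Big)^{1/4}\Big].$$
The expectation is the Poisson integral of the function $y\mapsto(y^+)^{1/4}$ at the point $\frac23(-1+i\sqrt5)$ of the upper half-plane. At $r\e^{i\vartheta}$, this Poisson integral equals $r^{1/4}\sin((\pi-\vartheta)/4)/\sin(\pi/4)$, which yields the formula for $m_1$. As $\sqrt5<1+\sqrt2=\tan(3\pi/8)$, we have
$$m_1<2\sqrt2\,\e^{1/8}\,\frac{3\pi}{32}<2.83\times1.14\times0.295<1\,.$$
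Finally $m_{4/3}<\infty$ by \eqref{e10}, and continuity follows by dominated convergence.

(ii) The range $t\geq\gamma^2$ contributes at most $C/|\gamma|$ to \eqref{e10}. It remains to bound $|\gamma|^{1/3}I$, where
$$I:=\int_0^{\gamma^2}t^{-5/3}\exp\big(-P(t)^2/t^5\big)\,\d t\,.$$
Put $t_0:=\min(\gamma^2,|v|/(2|\gamma|))$, and split $I$ along the intervals $[r/2,r]$ with $r=2^jt_0$, $j\in\Z$.

On $[0,t_0]$ we have $|P'|\geq|v|/2$. An interval with $j\leq0$ thus contributes at most $Cr^{5/6}/|v|$, and the sum of these terms is at most
$$Ct_0^{5/6}/|v|\leq Ct_0^{-1/6}/|\gamma|\leq Ct_0^{-5/12}|\gamma|^{-1/2}.$$
For $j\geq1$ we use the bound $|\{t:|P(t)|\leq a\}|\leq C\sqrt{a/|\gamma|}$. The corresponding interval contributes at most $Cr^{-5/12}|\gamma|^{-1/2}$. Altogether $|\gamma|^{1/3}I\leq C|\gamma|^{-1/6}t_0^{-5/12}$, which is the stated estimate. \QED

\subsection{Brownian forces}
On a filtered probability space, consider a random force
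$$\Phi(t,x,v)=W_t+\beta(t,x,v)\,,$$
where $W$ is an $(\F_t)$-Brownian motion, and $\beta$ is adapted and $L$-Lipschitz in each of its three variables. Let $\zeta\leq T$ be a stopping time such that $|f|\leq L$ on $[0,\zeta[$. We then call $\Phi$ a {\it Brownian force up to time $\zeta$}, and we use the notation of Section 2 path by path.

\begin{proposition}\label{P2}
One can choose $T>0$, depending only on $L$, so that the following holds for every Brownian force.

\noindent{\rm (i)} For every stopping time $S\leq\zeta$, we have $\E(R(S)\mid\F_S)\leq C$. In particular $\int_0^\zeta R\,\d\mu<\infty$ a.s.

\noindent{\rm (ii)} Suppose that $\bar X$ is adapted, and set $\gamma_u:=\Phi(u,\bar X_u,\dot{\bar X}_u)$. For every $u\geq0$, on the event $\{u\in\OO\}$,
$$\E\big(\bar U(u)R(\bar g(u))\mid\F_u\big)\leq C\big(|\gamma_u|^{-3/4}+|\dot{\bar X}_u|^{-5/16}\big)\,.$$
\end{proposition}

\proof (i) We work conditionally on $\F_S$, on the event where $S<\zeta$ and $\gamma:=f(S)>0$. Put $Y_t:=Y^S_{S+t}$. For $t<\zeta-S$, the quantities $Y_t$, $\dot Y_t$ and $\ddot Y_t$ are bounded by $C$, so $t\mapsto\beta(S+t,Y_t,\dot Y_t)$ is $C$-Lipschitz. Hence $\ddot Y$ agrees on this interval with
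$$\Gamma_t:=\gamma+W_{S+t}-W_S+\int_0^t\theta_r\,\d r\,,$$
where $\theta$ is progressively measurable, bounded by $C$, and zero after time $\zeta-S$. We extend $Y$ by $\ddot Y=\Gamma$.

By Girsanov's theorem, $\Gamma-\gamma$ is a Brownian motion under an equivalent probability $\Q$. H\"older's inequality shows that for $p>1$ and every random variable $V\geq0$,
\begin{equation}\label{e11}
\E(V\mid\F_S)\leq\e^{CT/(p-1)}\,\E_{\Q}(V^p\mid\F_S)^{1/p}.
\end{equation}
If $S\in\DD$, then $\tau:=g(S)-S\leq T$ is a zero of $Y$, and $|f(g(S))-\Gamma_\tau|\leq L|\dot Y_\tau|$. Therefore
\begin{equation}\label{e12}
U(S)\leq\frac{\tau(\Gamma_\tau^+)^{1/4}}{|\dot Y_\tau|}+L^{1/4}\frac{\tau}{|\dot Y_\tau|^{3/4}}\leq\Sigma_p^{1/p}+(LT)^{1/4}\Sigma_0^{3/4}.
\end{equation}
For $1<p\leq4/3$, Lemma \ref{L4}(i) now gives
$$\E(J(S)\mid\F_S)\leq\e^{2LT}\,\e^{CT/(p-1)}\big(m_p^{1/p}+2^{3/4}(LT)^{1/4}\big)=:m\,.$$
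Choose first $p>1$ with $m_p<1$, and then $T$ so small that $m<1$ and $\kappa<2$. The bound also holds outside the event considered, since $J(S)=0$ there.

The iterates $g^j(S)$ are stopping times, and $J(g^{j-1}(S))$ is $\F_{g^j(S)}$-measurable. By successive conditioning, $\E(J_n(S)\mid\F_S)\leq m^n$, and so $\E(R(S)\mid\F_S)\leq1/(1-m)$. The last assertion follows from Tonelli's theorem, with $S=u\wedge\zeta$.

(ii) By (i) applied at the stopping time $\bar g(u)$, it suffices to bound $\E(\bar U(u)\mid\F_u)$. The state of $\bar X$ is bounded by $C$, so \eqref{e11} and \eqref{e12} hold for the flight $\bar Y^u$ as well, with $(x,v,\gamma)=(\bar X_u,\dot{\bar X}_u,\gamma_u)$. Take $p=4/3$, and use Lemma \ref{L4}(ii) together with $|\gamma_u|\leq C$. \QED

\proofof{Theorem \ref{T1}} Existence follows by concatenation from Lemma \ref{L2}(ii), which applies on any compact time-interval with steps of a fixed length.

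Let $L$ be an integer larger than the Lipschitz constant of $b$, and let $a\geq0$ be rational. Then $\Phi(a+\cdot,\cdot,\cdot)$ is a Brownian force up to time
$$\zeta_{a,L}:=T\wedge\inf\{t\geq0:|f(a+t)|\geq L\}\,.$$
By Propositions \ref{P1} and \ref{P2}(i), a.s. and for all $a$ and $L$, uniqueness holds on $[a,a+\zeta_{a,L}[$ for every initial time in this interval and every admissible state. These intervals cover $[0,\infty[$, so two solutions can never separate. This proves (i). Assertion (ii) follows from (i) and Lemma \ref{L1}, the required bounds coming from \eqref{e4} and Gronwall's lemma. \QED

\section{The strong solution in a domain}
In several dimensions, the normal force depends on the tangential motion, so two solutions do not feel the same force. We shall control this feedback by \eqref{e9} and Gronwall's lemma, which requires the weight $H$ to be integrable.

\begin{lemma}\label{L5}
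Let $\Phi$ and $\bar\Phi$ be Brownian forces up to time $\zeta$, in the same filtration but possibly with different Brownian motions, with $T$ as in Proposition \ref{P2}. Assume that $\bar\Phi$ does not depend on $x$ and that $\bar X$ is adapted. Then $\E\int_0^\zeta H(u)\,\d u<\infty$.
\end{lemma}

\proof By Proposition \ref{P2}, it is enough to show that
\begin{equation}\label{e13}
\E\int_0^\zeta\Big(|f(u)|^{-3/4}+|\gamma_u|^{-3/4}+{\bf 1}_{\OO}(u)\,|\dot{\bar X}_u|^{-5/16}\Big)\d u<\infty\,.
\end{equation}
On $[0,\zeta[$, each of $f$, $\bar f$ and $\gamma$ is the sum of a Brownian motion and an adapted c\`adl\`ag process with total variation at most $C$. By the Meyer-Tanaka formula, its local time at any level has expectation at most $C$. By the occupation density formula (see Section IV.7 in \cite{Protter}), the expected time it spends in $[-\eta,\eta]$ is at most $C\eta$. This settles the first two terms.

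For the third term, take $\eta>0$ with $L\eta^2\leq1$. Consider the components of $\{|\bar f|>2\eta\}$ on which $|\bar f|$ exceeds $3\eta$. By the upcrossing inequality, their expected number is at most $C/\eta$. By Lemma \ref{L2}(i), each of them meets $\OO$ in at most two intervals.

On such an interval, whenever $|\dot{\bar X}|\leq\eta^3$, the acceleration has the sign of $\bar f$ and modulus at least $\eta$. So the velocity crosses $[-\eta^3,\eta^3]$ at most once, in a time at most $2\eta^2$. Adding the time during which $|\bar f|\leq3\eta$, we get
$$\E\,\big|\{u\in\OO:|\dot{\bar X}_u|\leq\eta^3\}\big|\leq C\eta\,.$$
As $5/16<1/3$, this proves \eqref{e13}. \QED

We now separate the normal and tangential motions. The signed distance $\rho$ to $\partial D$ is of class ${\mathcal C}^3$ near $\partial D$. There we set $\nu:=\nabla\rho$, so that $|\nu|=1$ and $(\nabla^2\rho)\nu=0$. While a solution to \eqref{e3} is near the boundary, define
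$$X:=\rho(q)\,,\qquad w:=\dot q-\dot X\nu(q)\,,\qquad y:=(q,w)\,.$$
Then $X$ is an inelastic path with reaction $A$, and
\begin{equation}\label{e14}
\d\dot X_t=\Psi(t,\dot X_t,y_t)\,\d t+\d A_t\,,\qquad\d y_t=\Theta(t,\dot X_t,y_t)\,\d t\,,
\end{equation}
where, with $\nu=\nu(q)$ and $b=b(t,q,w+v\nu)$,
\begin{eqnarray*}
\Psi(t,v,y)&:=&\nu\cdot(b+B_t)+w\cdot\nabla^2\rho(q)w\,,\\
\Theta(t,v,y)&:=&\big(w+v\nu\,,\ b+B_t-\Psi(t,v,y)\nu-v\nabla^2\rho(q)w\big)\,.
\end{eqnarray*}
These functions are locally Lipschitz in $(v,y)$, and the reaction does not appear in the equation for $y$.

\medskip
\proofof{Theorem \ref{T2}(i)} Let $q$ and $\bar q$ be adapted solutions, and suppose that the stopping time $S:=\inf\{t:q_t\neq\bar q_t\}$ is finite with positive probability. The two solutions have the same state at time $S$, and $q_S\in\partial D$ by the Cauchy-Lipschitz theorem. We condition on the event $\{S+|q_S|+|\dot q_S|+|B_S|\leq N\}$, which has positive probability for large $N$, and we take $S$ as the origin of time.

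Fix $r>0$ such that $\rho$ is ${\mathcal C}^3$ within distance $2r$ of the points of $\partial D$ of norm at most $N$. Let $\zeta_0>0$ be the first time at which $q$ or $\bar q$ has moved by $r$, or one of $|\dot q|$, $|\dot{\bar q}|$, $|B|$ exceeds $N+1$. Writing $v^*$ for the projection of $v$ on $[-N-1,N+1]$, set for $t\leq\zeta_0$
$$\Phi(t,x,v):=\Psi(t,v^*,y_t)\,,\qquad\bar\Phi(t,x,v):=\Psi(t,v^*,\bar y_t)\,.$$
Then $X$ and $\bar X$ are solutions for $\Phi$ and $\bar\Phi$, both started from rest.

By L\'evy's theorem, $W_t:=\int_0^t\nu(q_{u\wedge\zeta_0})\cdot\d B_u$ is a Brownian motion. For $t\leq\zeta_0$,
$$\nu(q_t)\cdot B_t=\nu(q_0)\cdot B_0+W_t+\int_0^tB_u\cdot\nabla^2\rho(q_u)w_u\,\d u\,.$$
Moreover $y$ is Lipschitz in time by \eqref{e14}. Thus $\Phi-W$, frozen after $\zeta_0$, is Lipschitz in $(t,v)$ with a deterministic constant, and the same applies to $\bar\Phi$. For a suitable deterministic $L$, both are therefore Brownian forces up to time $\zeta:=\zeta_0\wedge T$.

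Put $\delta_t:=|y_t-\bar y_t|$. With constants which now depend on $N$, $b$ and $D$, we have $|h_t|\leq C\delta_t$. By \eqref{e14} and \eqref{e9},
$$\delta_t\leq C\int_0^t\big(\delta_u+|\dot X_u-\dot{\bar X}_u|\big)\d u\leq C\int_0^t\delta_uH(u)\,\d u\,,\qquad t<\zeta\,.$$
By Lemma \ref{L5}, $H$ is a.s. integrable. Gronwall's lemma, applied path by path, gives $\delta=0$ on $[0,\zeta[$. This contradicts the definition of $S$. \QED

\proofof{Theorem \ref{T2}(ii)} We first regard $B$ as an arbitrary continuous function. The reaction can only decrease $|\dot q|^2$, so
$$|\dot q_t|\leq|\dot q_0|+\int_0^t|b(u,q_u,\dot q_u)+B_u|\,\d u\,.$$
By Gronwall's lemma, positions and velocities are bounded on compact time-intervals in terms of the data.

Solutions exist; this is known from \cite{PS}, and can also be seen as follows. Near a boundary point, freeze $y$ in the right-hand sides of \eqref{e14} on successive intervals of length $1/k$, and solve by Lemma \ref{L2}(ii). Lemma \ref{L1} and Ascoli's theorem yield, as $k\to\infty$, a local solution to \eqref{e14}. It satisfies $\d(\nu\cdot w)=0$, hence $\d\rho(q)=\dot X\,\d t$, and so it provides a solution to \eqref{e3}. The velocity of a solution on $[0,t[$ has a limit at $t$, so the solution can be continued, and maximal solutions are global.

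Next, let the forces converge locally uniformly and the initial states converge to an admissible state. Then any corresponding solutions have a subsequence which converges to a solution. To see this, extract a uniform limit, and cut a bounded time-interval into finitely many pieces, with junctions in $D$, on each of which the limit stays either in $D$ or near $\partial D$. The first case is classical, and in the second we apply Lemma \ref{L1} to \eqref{e14}.

The set of solutions on $[j/k,(j+1)/k]$ is thus non-empty, compact and upper semi-continuous in the data, and it has a Borel selection by the Kuratowski--Ryll-Nardzewski theorem. Now let $B$ be Brownian again. By concatenation we get solutions $q^k$ such that $q^k_t$ depends only on $(B_u)_{u\leq t+1/k}$. The laws of $(q^k,B)$ are tight, and any limit $(q,B)$ solves \eqref{e3}, by Skorohod's representation and the preceding paragraph. In the limit, $(q_u,B_u)_{u\leq t}$ is independent of the increments of $B$ after time $t$.

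We conclude by the argument of Yamada and Watanabe (see Section IX.1 in \cite{RY}). Take two copies of $q$ which are independent given $B$. Then $B$ is a Brownian motion in the filtration generated by the three processes, so the copies coincide by (i). Hence $(q_u)_{u\leq t}$ is a.s. a function of $B$, and by the independence just noted it is a function of $(B_u)_{u\leq t}$. \QED

\section{Some comments and questions}
Uniqueness for analytic data was obtained by Percivale \cite{Percivale} for elastic impacts, by Schatzman \cite{Sch2} for one degree of freedom, and by Ballard \cite{Ballard} for general discrete systems. For the elastic bounce problem, Carriero and Pascali \cite{CP} proved that uniqueness is generic in $L^1$ in the sense of Baire, which carries no information about Wiener measure. Time-stepping schemes such as those of Paoli and Schatzman \cite{PS} and Maury \cite{Maury} are known in general to converge along subsequences. On the half-line, for the forces of Theorem \ref{T1}, any such result becomes almost sure convergence of the whole sequence.

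On the probabilistic side, the results of \cite{Be1,Be2} were extended to partially elastic walls by Jacob \cite{J1,J2}, and the construction of a weak solution was adapted to other velocity processes by B\'ethencourt \cite{Beth}. These works deal with white noise and, for a particle started from rest, with weak solutions. Our argument uses the value of the force at the instant of take-off, so it does not apply to white noise and does not answer the question of \cite{Be2} in that case.

Several of our tools are classical. Step 1 in the proof of Proposition \ref{P1} is the argument behind Kneser's theorem on funnels of solutions; see Chapter II of \cite{Hartman}. Switching from an arbitrary solution to a well-behaved flow is also the basis of Shaposhnikov's proof \cite{Shap} of Davie's theorem. The impact map and its singularity at grazing are familiar from the study of impact oscillators \cite{Nordmark}.

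We stress that the noise does not act by preventing the accumulation of impacts on which Bressan's example is built. Take $b=0$ and start from rest at time $0$. By scaling, the probability that an impact occurs under a positive force during $]0,t[$ does not depend on $t$. It is positive, because the particle leaves the wall and Wiener measure has full support. Since the solution is adapted, Blumenthal's law shows that such impacts a.s. accumulate at $0$.

We now turn to the role of the exponent $1/2$.

\medskip
\proofof{Theorem \ref{T3}(i)} Only the proof of Proposition \ref{P2}(i) has to be changed, and $T$ will now depend on $\psi$ too. Under $\Q$, the process $\Gamma$ has the additional term $\psi(S+t)-\psi(S)$, which is $\F_S$-measurable. The Gaussian vector
$$(t^{-5/2}Y_t\,,\ t^{-3/2}\dot Y_t\,,\ t^{-1/2}\Gamma_t)$$
has a fixed non-degenerate covariance. For $t\leq T$, its mean differs from $\gamma t^{-1/2}{\bf e}$, where ${\bf e}:=(1/2,1,1)$, by at most $\delta:=C_\psi T^{\alpha-1/2}$.

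Let $\chi$ be the centred Gaussian density with this covariance, and $\chi_\delta(z):=\sup_{|z'-z|\leq\delta}\chi(z')$. By Rice's formula, the expectation of the sum $\Sigma_p$ restricted to $t\leq T$ is at most
$$\int_0^\infty t^{-1-3p/8}\int_{\R^2}|z_2|^{1-p}(z_3^+)^{p/4}\,\chi_\delta\big((0,z_2,z_3)-\gamma t^{-1/2}{\bf e}\big)\,\d z_2\,\d z_3\,\d t\,.$$
This has the form $m_{p,\delta}\,\gamma^{-3p/4}$. Since $\chi_1$ has Gaussian decay, $m_{p,\delta}\to m_p$ as $\delta\to0$, by dominated convergence. In the same way, the expectation of $\Sigma_0$ restricted to $t\leq T$ is at most $C/\gamma$ when $\delta\leq1$. So we still get $m<1$ for $T$ small enough. \QED

\proofof{Theorem \ref{T3}(ii)} We adapt the self-similar example in Section 4 of \cite{Be2} so as to make it stable under perturbations. For $a\in\{1,2\}$, let $\ell_a$ be the piecewise linear interpolation of $t^{2+\alpha}$ at the points $4^na$, $n\in\Z$. At each of its corners, $\ell_a$ lies strictly below the other interpolation. For $\eta>0$, consider the parabola
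$$t\mapsto\ell_a(a)+\dot\ell_a(a+)(t-a)-\eta(t-a)^2/2\,.$$
Multiply it by a smooth cut-off with values in $[0,1]$, which equals $1$ near $a$ and has small support. Add the two functions so obtained, and repeat them at all scales according to the rule $\varphi(4t)=4^{2+\alpha}\varphi(t)$. This gives a smooth function $\varphi$ on $]0,\infty[$ with $\varphi\leq\ell_a$ for $a=1,2$, and equality holds only at the corners of $\ell_a$. The function $\psi:=-\ddot\varphi$, with $\psi(0):=0$, satisfies $\psi(4t)=4^\alpha\psi(t)$ and is therefore $\alpha$-H\"older.

For the force $\psi$, the flight $Y^a$ equals $\ell_a-\varphi$ on $[a,4a]$. It takes off with acceleration $\eta>0$ and is positive on $]a,4a[$. It lands with a speed $c(a)>0$ equal to the jump of $\dot\ell_a$ at $4a$, which does not depend on $\eta$. So $g$ is smooth near $a$, with $g(a)=4a$ and $|g'(a)|=3a\eta/c(a)$. We choose $\eta$ so that this is less than $4$.

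There are then small compact intervals $I_a$ centred at $a$ such that $g$ maps $I_a$ continuously into the interior of $4I_a$, the flights being positive until they land with non-zero speed. We take them so small that all the intervals $4^nI_a$ are disjoint. These properties persist when the force is perturbed by a continuous function which is small enough uniformly on $[0,9]$.

As $\alpha<1/2$, we have $B_t=o(t^\alpha)$ as $t\to0$, a.s. By scaling, there is a random $n_0$ such that the impact map for $\psi+B$ sends $4^nI_a$ continuously into $4^{n+1}I_a$ for all $n<n_0$. By compactness, there is a sequence $u_n\in4^nI_a$ with $g(u_n)=u_{n+1}$ for all $n<n_0$. The corresponding impact speeds are $O(4^{n(1+\alpha)})$, hence summable. The concatenated flights thus form a solution started from rest at time $0$, whose zeros in $]0,u_{n_0}]$ are exactly the $u_n$. The choices $a=1$ and $a=2$ give two different solutions. \QED

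We end with three questions. First, Theorem \ref{T2} compares adapted solutions only, because Lemma \ref{L5} requires $\bar X$ to be adapted. We do not know whether uniqueness holds path by path when $d\geq2$. Second, we have made essential use of the fact that on the half-line the state after an impact is determined by the time of that impact. A positive restitution coefficient would call for a new argument, and so would a domain with corners. Third, one may replace $B$ by a fractional Brownian motion, and ask for which Hurst indices Theorem \ref{T1} remains true.

\end{document}
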